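\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Sc}{\mathscr{S}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
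\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{{\rm rev}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\Art}{{\rm Art}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Minimal extensions and Verlinde categories]{Minimal extensions of braided tensor categories with Verlinde center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove M\"uger's minimal extension conjecture, in characteristic $p\ge 5$, for every finite (not necessarily semisimple) braided tensor category whose M\"uger center is an even Verlinde category $\Ver_{p^n}^+$. The extension is moreover unique. When the center is $\Ver_{p^n}$, we prove that there is a unique minimal slightly degenerate extension. It follows that the Witt groups over $\Ver_{p^n}^+$ and $\Ver_{p^n}$ coincide with the Witt groups over $\Vect$ and $\sVec$, respectively.
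\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be a finite braided tensor category over an algebraically closed field $k$, with M\"uger center $\E=\Z_2(\B)$. A {\em minimal extension} of $\B$ is a non-degenerate finite braided tensor category $\M\supset\B$ in which the centralizer of $\B$ is $\E$. M\"uger \cite[Conjecture 5.2]{M} conjectured, in the unitary setting, that such extensions always exist.

For fusion categories in characteristic $0$ the problem is understood. By Deligne's theorem $\E$ is built from a finite group, and de-equivariantization replaces $\B$ by a category with center $\Vect$ or $\sVec$. The group can obstruct the existence of a minimal extension, as Drinfeld found (see \cite{GV,JFR,JOY}). The center that remains after de-equivariantization never does. This is the theorem of Johnson-Freyd and Reutter \cite{JFR}.

In characteristic $p>0$, Gelaki \cite{G} classified the minimal extensions of $\B=\Rep(G)$, for a finite group scheme $G$, extending \cite{LKW}. But now there are infinitely many centers that de-equivariantization cannot remove. These are the Verlinde categories $\Ver_{p^n}$ and their even parts $\Ver_{p^n}^+$ \cite{BEO,C}, which are not semisimple for $n\ge2$. We know of no earlier general existence theorem for these centers. Gelaki and Ostrik \cite[Section 3.3]{GO} asked for the minimal extensions of $\B=\Ver_p^+$ itself, and D\'ecoppet \cite[Section 3.16]{D1} proposed to study the corresponding Witt groups.

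We solve the problem for all $\B$ with center $\Ver_{p^n}^+$, $p\ge5$. To treat $\Ver_{p^n}$ at the same time, let $\F\subset\E$ be a tensor subcategory. A {\em minimal extension of $\B$ over $\F$} is a finite braided tensor category $\M\supset\B$ with $\Z_2(\M)=\F$, in which the centralizer of $\B$ is $\E$. Two of them are {\em equivalent} if they are related by a braided equivalence extending the identity of $\B$.

\begin{theorem}\label{main}
Let $p\ge5$ and $n\ge1$, and let $\B$ be a finite braided tensor category over $k$.
\begin{enumerate}
\item If $\Z_2(\B)\cong\Ver_{p^n}^+$, then $\B$ has a minimal extension, unique up to equivalence.
\item If $\Z_2(\B)\cong\Ver_{p^n}$, then $\B$ has a minimal extension $\M$ over $\sVec$, unique up to equivalence. Moreover, $\B$ has a minimal extension if and only if $\M$ does.
\end{enumerate}
The extension in (1), and the category $\M$ in (2), have the same simple objects as $\B$.
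\end{theorem}

Let $\Witt(\E)$ be the Witt group of finite braided tensor categories with M\"uger center $\E$ (see Section \ref{witt}). Theorem \ref{main} shows that the Verlinde categories produce no new Witt classes.

\begin{corollary}\label{corwitt}
For $p\ge5$ and $n\ge1$, base change gives isomorphisms
$$\Witt(\Vect)\cong\Witt(\Ver_{p^n}^+),\qquad \Witt(\sVec)\cong\Witt(\Ver_{p^n}).$$
\end{corollary}

It also gives a substitute for modularization in characteristic $p$.

\begin{corollary}\label{cormod}
Let $p\ge5$, and let $\B$ be a finite braided tensor category with a symmetric tensor functor $\Z_2(\B)\to\Ver_{p^n}$, whose image is $\E$. Then the corresponding de-equivariantization of $\B$ is the centralizer of $\E$ in a finite braided tensor category, unique up to equivalence, whose M\"uger center is $\E\cap\sVec$.
\end{corollary}

By the recent preprint \cite{OAI}, such a functor exists for {\em every} $\B$ and some $n$. None of our proofs uses this result.

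Here is the idea of the proof. We shrink the center from $\Ver_{p^n}$ to $\Ver_{p^{n-1}}$. The kernel $K$ of the map between their fundamental groups is an infinitesimal group scheme in $\Ver_{p^n}$. We construct the extension as a multiplicative family of braided module categories over $K$, one infinitesimal neighborhood at a time. There turns out to be a single choice, a scalar $\lambda$ in order $2$, and a single obstruction, a scalar in order $p$. The main point is that the obstruction is a polynomial in $\lambda$ of degree exactly one.

Building extensions out of module categories goes back to \cite{ENO,DN,JFR}, where the grading group is discrete. We describe braided module categories by the quantum moment maps of \cite{BBJ}, and deform them in the manner of Schlessinger. Lemmas \ref{flat} and \ref{azumaya} are close to the results on relative non-degeneracy in \cite{D2}.

We do not treat $p=2,3$, the obstructions coming from group schemes, or the last step from $\sVec$ to $\Vect$ (raised for non-semisimple categories in \cite{DS}).

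Section \ref{prelim} collects the facts we use. Theorem \ref{main} is proved in Section \ref{proof}, and the two corollaries in Sections \ref{witt} and \ref{mod}. Section \ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

We follow the conventions of \cite{EGNO}. We write $\Mod_\B(A)$ for the category of right modules over an algebra $A$ in $\B$. An exact algebra in a tensor subcategory of a finite tensor category $\B$ is exact in $\B$ (\cite[Corollary 12.4]{EO}; see \cite[Theorem 2.1]{G}).

\subsection{Centralizers}
Let $\C$ be a tensor subcategory of a finite braided tensor category $\M$, with centralizer $\C'$. By \cite[Theorem 4.9]{S},
\begin{equation}\label{dim}
\FPdim(\C)\FPdim(\C')=\FPdim(\M)\FPdim(\C\cap\Z_2(\M)).
\end{equation}
Hence $\C''=\C$ if $\C\supset\Z_2(\M)$. Also, let $\E=\Z_2(\B)$. An extension $\M\supset\B$ with $\Z_2(\M)=\F\subset\E$ is minimal over $\F$ if and only if $\E'=\B$, if and only if
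\begin{equation}\label{mindim}
\FPdim(\M)=\FPdim(\B)\FPdim(\E)/\FPdim(\F).
\end{equation}

\subsection{Coends and fundamental groups}\label{coends}
The canonical algebra $A_\B=\int^XX^*\bt X$ is an exact commutative algebra in $\B\bt\B^\rev$, of dimension $\FPdim(\B)$. Its image $L_\B=\int^XX^*\ot X$ is a commutative algebra in the Drinfeld center $\Z(\B)$. So $\Mod_\B(L_\B)$ is monoidal under $\ot_{L_\B}$.

If $\E$ is symmetric, then $L_\E=\O(\pi(\E))$, where $\pi(\E)$ is the fundamental group \cite[Section 8]{De}. Its points in a commutative algebra $R\in\E$ are the tensor automorphisms of $V\mapsto V\ot R$. We write $g_V:V\to V\ot R$ for the components of a point $g$. The group $\pi(\E)$ acts naturally on every object of $\E$, and on itself this action is conjugation.

\begin{lemma}\label{flat}
Let $\E\subset\Z_2(\B)$ be a tensor subcategory. Then $L_\B$ is a dualizable $L_\E$-module, and
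$$\FPdim(L_\B\ot_{L_\E}\one)=\FPdim(\B)/\FPdim(\E).$$
\end{lemma}

\begin{proof}
The algebra $A_\E$ is exact in $\B\bt\B^\rev$, so its modules form a tensor category. In it, $A_\B$ has dimension $\FPdim(\B)/\FPdim(\E)$. The right exact monoidal functors
$$\Mod_{\B\bt\B^\rev}(A_\E)\to\Mod_\B(L_\E)\to\B$$
send $A_\B$ to $L_\B$ and then to $L_\B\ot_{L_\E}\one$. They preserve duals. So their composite is exact, and preserves dimensions.
\end{proof}

In particular, let $\F\subset\E$ be symmetric, and let $K$ be the kernel of $\pi(\E)\to\pi(\F)$. Then
\begin{equation}\label{order}
|K|:=\FPdim(\O(K))=\FPdim(\E)/\FPdim(\F).
\end{equation}
Applying this formula also to the subcategory of objects with trivial $K$-action, we see that this subcategory is $\F$.

\subsection{Braided module categories}\label{brmod}
Let $\E=\Z_2(\B)$. A {\em braided module category} is a finite $\B$-module category $\N$ with natural automorphisms $\sigma_{X,N}$ of $X\ot N$ obeying the axioms of a double braiding. With the right exact module functors that preserve $\sigma$, these form a braided monoidal $2$-category $\mathbf Z$, with product $\bt_\B$ and unit $\B$. It is the center of the $2$-category of $\B$-module categories \cite[Section 4]{DN}. For $V\in\E$, the functor $V\ot-$ is a $1$-morphism of $\mathbf Z$. We call its automorphism $\sigma_{V,-}$ the {\em monodromy} of $V$ around $\N$.

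We use three facts. The first two are obtained by unwinding the definition of $\mathbf Z$ (see also \cite[Section 2]{JFR}). The third is \cite[Theorem 1.1]{BBJ}.

\begin{enumerate}
\item[(B1)] For $V\in\E$, identify both $(V\ot N)\bt N'$ and $N\bt(V\ot N')$ with $V\ot(N\bt N')$. The monodromy around $\N\bt_\B\N'$ is the composite of the monodromies around the factors. The braiding is the transposition $N\bt N'\mapsto N'\bt N$. Its naturality constraint for the endofunctor $V\ot-$ of $\N$ is the identity. For the endofunctor $V\ot-$ of $\N'$ it is the monodromy of $V$ around $\N$.\footnote{With the opposite convention one gets the inverse. In that case replace the monodromy by its inverse throughout.}
\item[(B2)] A braided pseudomonoid in $\mathbf Z$ is the same as a finite abelian braided monoidal category $\M$ with right exact tensor product, together with a right exact braided functor $\B\to\M$. Here $\sigma$ is the double braiding of $\M$.
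\item[(B3)] Braided module structures on $\Mod_\B(A)$ correspond to ways of making $A$ an algebra in $\Mod_\B(L_\B)$. The unit $L_\B\to A$ is given by the matrix coefficients of $\sigma$. The $1$-morphisms are then the bimodules in $\Mod_\B(L_\B)$.
\end{enumerate}

Put $\overline L:=L_\B\ot_{L_\E}\one$, and fix a projective object $P\ne0$ of $\B$. The algebra $A_0:=P\ot P^*$ satisfies $\Mod_\B(A_0)\cong\B$. So by (B3) it is an algebra in $\Mod_\B(\overline L)$.

\begin{lemma}\label{azumaya}
The $\overline L$-module $A_0$ is projective. The functor $V\mapsto A_0\ot V$ is an equivalence from $\E$ to the category of $A_0$-bimodules in $\Mod_\B(\overline L)$.
\end{lemma}

\begin{proof}
An action of $L_\B$ on an object is the same as a half-braiding (see \cite{S}), so $\Mod_\B(L_\B)\cong\Z(\B)$ as abelian categories. The $\overline L$-modules correspond to the centralizer $\E'\subset\Z(\B)$. The action on $P\ot P^*$ is by double braiding with the first factor. So $A_0$ is the image of a projective object under $\B\bt\B^\rev\to\Z(\B)$. The image of this functor has centralizer $\B^\rev\cap\B=\E$, so it equals $\E'$. Surjective tensor functors preserve projectives \cite[Theorem 6.1.16]{EGNO}, and the first claim follows.

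The $A_0$-bimodules in $\B$ are the objects $P\ot V\ot P^*$, $V\in\B$. They correspond to the module functors $-\ot V$. Such a functor preserves the double braiding exactly when $V\in\E$.
\end{proof}

\subsection{Verlinde categories}\label{verlinde}
Let $p\ge5$, $G=SL_2$ and $\g=\mathfrak{sl}_2\cong\g^*$. Let $G_1$ be the Frobenius kernel, $M^{(1)}$ the Frobenius twist of $M$, and $T(a)$ the indecomposable tilting module of highest weight $a$. Thus $\g=T(2)$, $\Lambda^2\g=\g$ and $S^2\g=k\oplus T(4)$.

The defining functor from tilting modules to $\Ver_{p^n}$ extends, through bounded complexes of tilting modules, to a symmetric monoidal triangulated functor
$$\Phi:D^b(\Rep G)\to D^b(\Ver_{p^n}).$$
We use the following results of \cite[Theorem 1.3 and Section 4]{BEO}; for (V3) see also \cite{N}.
\begin{enumerate}
\item[(V1)] $\Phi$ is full on tilting modules, every projective is the image of a tilting module, and $\Phi(T(a))\neq0$ if and only if $a<p^n-1$.
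\item[(V2)] $\Ver_{p^n}=\Ver_{p^n}^+\bt\sVec$. With $\theta=\pi/p^n$, the dimension of $\Phi(T(1))$ is $2\cos\theta$, and that of $\Ver_{p^n}$ is $p^n/(2\sin^2\theta)$.
\item[(V3)] For $n\ge2$ there is an embedding $\Ver_{p^{n-1}}\subset\Ver_{p^n}$ which sends the image of a tilting module $T$ to $\Phi(T^{(1)})$.
\item[(V4)] The tensor subcategories of $\Ver_{p^n}$ are $\Ver_{p^m}$ and $\Ver^+_{p^m}$ for $0\le m\le n$, where $\Ver_{p^0}:=\sVec$ and $\Ver^+_{p^0}:=\Vect$.
\end{enumerate}

We note two consequences. First, a simple $G$-module of highest weight less than $p^2$ has the form $T(a)\ot T(b)^{(1)}$. So for $n\ge2$, $\Phi$ restricts to an exact functor from $G$-modules with weights less than $p^2$ to $\Ver_{p^n}$.

Second, by (V1) the Casimir operator of $\g$ induces an endomorphism of the identity functor of $\Ver_{p^n}$, compatible with $\Phi$. It acts on $T(a)\ot M^{(1)}$, $a<p$, by $a(a+2)$. Since $p\ge5$, we get
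\begin{equation}\label{casimir}
\RHom(\one,\Phi(T(2)))=\RHom(\one,\Phi(T(4)))=0,
\end{equation}
and likewise $\RHom(\one,\Phi(\g\ot\g^{(1)}))=0$ for $n\ge2$.

\subsection{Homotopical conventions}\label{homotopy}
We regard $2$-groupoids as spaces. We regard braided monoidal $2$-categories with invertible $2$-morphisms as $\EE_2$-monoidal $\infty$-categories. Their $\EE_1$-algebras and $\EE_2$-algebras are pseudomonoids and braided pseudomonoids, respectively. For a cochain complex $C$, the space $\Omega^\infty C$ has $\pi_i=H^{-i}(C)$.

Let $r=1,2$. Lax $\EE_r$-monoidal functors to spaces correspond to $\EE_r$-monoidal fibrations \cite{R}. They are also the $\EE_r$-algebras for Day convolution, so their limits and geometric realizations are computed objectwise. Left Kan extension along an $\EE_r$-monoidal functor is $\EE_r$-monoidal. For these facts see \cite[Sections 2.2.6, 3.2, 4.8.1]{HA}. Finally, maps of grouplike $\EE_r$-algebras in presheaves of spaces are the same as pointed maps of their $r$-fold deloopings \cite[Section 5.2.6]{HA}.

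\section{The proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to one step}
We will prove the following.

\begin{proposition}\label{step}
Let $p\ge5$ and $n\ge1$. Let $(\E,\F)$ be $(\Ver_{p^n},\Ver_{p^{n-1}})$ or $(\Ver^+_{p^n},\Ver^+_{p^{n-1}})$. Every finite braided tensor category $\B$ with $\Z_2(\B)=\E$ has a minimal extension over $\F$, unique up to equivalence. It has the same simple objects as $\B$.
\end{proposition}

This implies Theorem \ref{main}. Indeed, let $\F_1\subset\F_2\subset\E$. If $\M$ is a minimal extension of $\B$ over $\F_2$, then by \eqref{mindim} any minimal extension $\D$ of $\M$ over $\F_1$ is also one of $\B$. Every minimal extension $\D$ of $\B$ over $\F_1$ arises in this way: by \eqref{dim}, we can take $\M$ to be the centralizer of $\F_2$ in $\D$. The theorem follows by induction on $n$.

In \ref{sectors}--\ref{obstructions} we assume only that $\F\subset\E=\Z_2(\B)$, and that the kernel $K$ of $\pi(\E)\to\pi(\F)$ is infinitesimal. This means that the augmentation ideal of $\O(K)$ is nilpotent.

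\subsection{Sectors}\label{sectors}
Let $\Art$ be the category of commutative algebras $R=\one\oplus\m$ in $\E$, where $\m=\m_R$ is a nilpotent ideal. Let $\Art_K$ be the category of pairs $(R,g)$ with $g\in K(R)$. We often omit $g$ from the notation. Geometrically, the objects are infinitesimal schemes $S$ with a map $g:S\to K$. They form a braided category, with product and braiding
\begin{equation}\label{crossed}
(S,g)\ot(S',g')=(S\times S',gg'),\qquad (s,s')\mapsto(g(s)\cdot s',s).
\end{equation}
The terminal scheme $(K,\Id)$ is a commutative algebra for this braiding.

Let $\N$ be a braided module category. An {\em $R$-action with monodromy $g$} on $\N$ is an associative unital $\B$-module transformation $R\ot N\to N$ such that the monodromy of each $V\in\E$ is
$$V\ot N\xrightarrow{g_V\ot\Id}V\ot R\ot N\longrightarrow V\ot N.$$
Let $\N_0\subset\N$ consist of the objects killed by $\m$. It contains all simple objects. Call $N\in\N$ {\em flat} if $J\mapsto J\ot_RN$ is exact on $\Mod_\E(R)$.

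A {\em sector} over $(R,g)$ is such an $\N$, whose projective objects are flat, together with a $1$-morphism $\iota:\B\to\N$ which is an equivalence onto $\N_0$. Let $\X(R)=\X(R,g)$ be the $2$-groupoid of sectors and $R$-linear equivalences under $\B$. Note that $\X(\one)$ is a point.

Whenever $\N_0\cong\B$, objects of $\N$ have dimensions, and
\begin{equation}\label{flatdim}
\FPdim(N)\le\FPdim(R)\FPdim(N/\m N),
\end{equation}
with equality if and only if $N$ is flat. Indeed, $\FPdim(J\ot_RN)$ is subadditive in $J$, and it equals $\FPdim(J)\FPdim(N/\m N)$ when $\m J=0$. If this equality holds for $J=R$, then it holds for free modules and their quotients, which forces exactness. The converse is clear.

Put $L_R:=L_\B\ot_{L_\E}R$. This is a commutative algebra in $\Z(\B)$, and it is flat over $R$ by Lemma \ref{flat}. Define a $2$-groupoid $\Def(R)$ as follows. Its objects are the $R$-flat algebras $A$ in $\Mod_\B(L_R)$ with an identification $A/\m A=A_0$. Its $1$-morphisms are the isomorphisms $\phi:A\to A'$ reducing to the identity. Its $2$-morphisms $\phi\Rightarrow\psi$ are the maps $u:\one\to A'$ in $\B$ reducing to the unit and satisfying $u\phi=\psi u$.

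\begin{lemma}\label{presentation}
The assignment $A\mapsto\Mod_\B(A)$ is an equivalence $\Def(R)\cong\X(R)$.
\end{lemma}

\begin{proof}
By (B3), making $A$ an algebra in $\Mod_\B(L_R)$ is the same as giving $\Mod_\B(A)$ a braided module structure and an $R$-action with monodromy $g$. If $A$ is flat, so are the projective $A$-modules, being summands of free ones. So objects of $\Def(R)$ give sectors.

Conversely, let $\N$ be a sector and $\widetilde P$ the projective cover of $\iota(P)$, so that $\widetilde P/\m\widetilde P=\iota(P)$. The internal Hom functor $\underline{\Hom}(\widetilde P,-):\N\to\B$ is exact and faithful. Hence $\N\cong\Mod_\B(A)$ for $A=\underline{\Hom}(\widetilde P,\widetilde P)$. An exact module functor commutes with $J\ot_R-$, so $A$ is flat and $A/\m A=A_0$.

Every $A$-module is an iterated extension of $A_0$-modules $X\ot P^*$, so it is injective in $\B$. Therefore
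\begin{equation}\label{exact}
\Hom_\B(\one,-)\text{ is exact on }\Mod_\B(A).
\end{equation}
An equivalence of sectors is given by a flat $(A,A')$-bimodule $Y$ with $Y/\m Y=A_0$. By \eqref{exact} the unit of $A_0$ lifts to $Y$. The lift gives an isomorphism $A'\cong Y$ of right modules, so $Y$ comes from an algebra isomorphism. Isomorphisms between such bimodules are the multiplications by maps $u$ as above.
\end{proof}

\begin{proposition}\label{schlessinger}
The following hold in $\Art_K$.
\begin{enumerate}
\item If $R_1\to R_0$ is surjective, then for any $R_2\to R_0$,
$$\X(R_1\times_{R_0}R_2)\cong\X(R_1)\times_{\X(R_0)}\X(R_2).$$
\item Let $R'\to R$ be surjective, with kernel $I$. Assume that $\m_{R'}I=0$ and that $I$ is injective in $\E$. Then every homotopy fiber of $\X(R')\to\X(R)$ is nonempty and simply connected, with $\pi_2=\Hom(\one,I)$. An element $u$ of this group acts as the scalar $1+u$.
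\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{azumaya}, the projective cover $A_R$ of $A_0$ in $\Mod_\B(L_R)$ reduces to $A_0$. It is flat, and its formation commutes with base change. By \eqref{flatdim}, any flat lift of the module $A_0$ is isomorphic to $A_R$. So we may take the objects of $\Def(R)$ to be the associative products on $A_R$ lifting that of $A_0$. Such a product has a unit. Indeed, the unit of $A_0$ lifts to $A_R$, as $\m A_R$ is injective in $\B$, and left and right multiplication by any lift are invertible. Note also that the positive tensor powers of $A_R$ over $L_R$ are projective.

(1) Choose $A_R$ over the fiber product, and use its base changes over $R_0,R_1,R_2$. By flatness, the sets of objects, $1$-morphisms and $2$-morphisms all commute with the fiber product. The map $\Def(R_1)\to\Def(R_0)$ is a fibration: $1$-morphisms lift by projectivity and transport of structure, and $2$-morphisms lift by \eqref{exact}. So the strict fiber product is the homotopy one.

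(2) The kernel of $A_{R'}\to A_R$ is $A_0\ot I$. Consider the Hochschild complex with terms $\Hom_{\overline L}(A_0^{\ot a},A_0\ot I)$, where the tensor powers are over $\overline L$. A product on $A_R$ lifts to $A_{R'}$ by projectivity. As usual, the associator of the lift is an obstruction in $H^3$ of this complex. If it vanishes, the fiber has $\pi_i=H^{2-i}$.

The bar resolution of $A_0$ consists of projective bimodules; for its first term use \eqref{exact}. So Lemma \ref{azumaya} gives $H^a=\Ext^a_\E(\one,I)$, which vanishes for $a>0$.
\end{proof}

For $f:R\to R'$ and a sector $\N=\Mod_\B(A)$ over $R$, let $f^*\N=\Mod_\B(A\ot_RR')$. Intrinsically, this is the category of objects of $\N$ with an extension of the $R$-action to $R'$.

Let $\mathfrak X$ be the following $2$-category. Its objects are the triples $(R,g,\N)$, where $\N$ is a sector over $(R,g)$. A $1$-morphism $(R',g',\N')\to(R,g,\N)$ is a map $f:R\to R'$ in $\Art_K$ with an $R$-linear $1$-morphism $\N'\to\N$ under $\B$ that induces an equivalence $\N'\cong f^*\N$. The $2$-morphisms are the isomorphisms under $\B$. Then $\mathfrak X$ is fibered over $\Art_K^{\rm op}$, with fibers $\X(R)$.

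The product $\Mod_\B(A)\bt_\B\Mod_\B(A')=\Mod_\B(A\ot A')$ of sectors over $(R,g)$ and $(R',g')$ is a sector over $(R\ot R',gg')$, by (B1) and \eqref{flatdim}. This construction commutes with base change. By (B1), the braiding of $\mathbf Z$ preserves the action of $R$ and twists that of $R'$ by $g_{R'}$. In other words, it is linear over the braiding \eqref{crossed}.

Linearity is a property of a $1$-morphism, so no further coherence data are needed. Thus $\mathfrak X$ inherits a braided monoidal structure from $\mathbf Z$, and $\X$ is a lax $\EE_2$-monoidal functor on $\Art_K$.

\subsection{Minimal extensions as sections}
A {\em section} of $\X$ is a map of lax $\EE_2$-monoidal functors $*\to\X$. The functor $*$ is represented by $(K,\Id)$. So a section is the same as a braided pseudomonoid in $\mathfrak X$ lying over the commutative algebra $K$.

\begin{proposition}\label{sections}
A section of $\X$ determines a minimal extension of $\B$ over $\F$ with the same simple objects as $\B$. Homotopic sections give equivalent extensions, and every minimal extension over $\F$ arises from a section.
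\end{proposition}

\begin{proof}
By (B2), a section gives a braided monoidal category $\M$ which is a sector over $\O(K)$, with $\M_0=\B$. Homotopic sections clearly give equivalent ones. Write $\M=\Mod_\B(A)$, and let $\Delta$ be the coproduct of $\O(K)$. The tensor product of $\M$ is the composite
$$\M\times\M\longrightarrow\Mod_\B(A\ot A)\cong\Delta^*\M\longrightarrow\M.$$
The first arrow is the tensor product of $\B$ and the last is forgetful. So the composite is biexact.

The simple objects of $\M$ lie in $\B$, so they have duals. Let $[-,-]$ be the internal Hom of $\M$. By biexactness, $[-,I]$ is exact for injective $I$. So the derived functors of $[X,-]$ have long exact sequences in $X$, and they vanish in positive degrees if $X$ has a dual. Let $X$ be an extension of two objects with duals. The five lemma shows that $Y\ot[X,\one]\to[X,Y]$ is an isomorphism for all $Y$, so $X$ has a dual. Hence $\M$ is a finite braided tensor category.

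Flatness of projective covers gives $\FPdim(\M)=|K|\FPdim(\B)$. An object centralizes $\E$ exactly when $\O(K)$ acts on it through the counit. Thus $\E'=\B$, and so $\F\subset\Z_2(\M)\subset\E$. Now \eqref{dim} for $\C=\E$, together with \eqref{order}, gives $\Z_2(\M)=\F$.

Conversely, let $\M$ be a minimal extension over $\F$. The monodromy defines an action of $\O(\pi(\E))$ on $\M$. It factors through $\O(K)$ because $\F=\Z_2(\M)$, and $\M_0=\E'=\B$. The projective covers of simple objects in $\M$ reduce to those in $\B$. By \eqref{mindim}, \eqref{order} and \eqref{flatdim}, they are flat. So $\M$ is a sector.

It remains to see that the functor $\M\bt_\B\M\to\Delta^*\M$ induced by the tensor product is an equivalence. It sends $\widetilde P\bt\widetilde P$ to $\widetilde P\ot\widetilde P$. This object reduces to $P\ot P$ and has dimension $|K|^2\FPdim(P\ot P)$. So it is the projective cover of $P\ot P$ in $\Delta^*\M$. The functor therefore induces a map of flat internal endomorphism algebras which is invertible modulo $\m$, and hence invertible.
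\end{proof}

\subsection{Obstruction theory}\label{obstructions}
Write $\gr^jR=\m^j/\m^{j+1}$, and call $j$ the {\em weight}. For $f:R'\to R$ in $\Art$ and $g\in K(R)$, let $g\cdot f:R'\to R$ be the translate of the point $f$ by $g$. Since $g\equiv1$ modulo $\m_R$, and the action preserves the powers of $\m_{R'}$, we have
\begin{equation}\label{grtrivial}
\gr(g\cdot f)=\gr(f).
\end{equation}
So $\gr$ is a braided monoidal functor from $\Art_K$ to connected graded commutative algebras with their usual symmetry. In particular, $\gr\O(K)$ defines a commutative group scheme $\gr K$.

The double classifying space $B^2\gr K$ is the bisimplicial scheme with terms $(\gr K)^{ab}$. Let $D_j$ be the weight $j$ part of the total complex of its functions, a complex in $\E$. Put
$$h^i_j:=H^i\RHom_\E(\one,D_j),\qquad j\ge1.$$

A {\em test functor} is a functor $\R:\Art\to\Art$ with $\R(\one)=\one$, together with a natural map $R\to\R(R)$. It acts on $\Art_K$ as a lax monoidal functor. By \eqref{crossed}, this functor is braided if
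$$\R(g\cdot f)=g\cdot\R(f)\quad\text{for all }f,g.$$
In this case we say that $\R$ is {\em braided}, and write $\Sec(\R)$ for the space of sections of $\X\circ\R$. For any test functor we can speak of $\EE_1$-sections, which are the maps of lax $\EE_1$-monoidal functors $*\to\X\circ\R$.

For $x\in\X(R)$ and $J\in\Mod_\E(R)$, let $T_x(J)$ be the fiber of $\X(R\oplus J)\to\X(R)$ over $x$, where $J^2=0$. It is pointed by the constant lift of $x$.

\begin{lemma}\label{tangent}
\begin{enumerate}
\item There is a natural equivalence
$$T_x(J)\cong\Omega^\infty(\RHom_\E(\one,J)[2]).$$
\item Let $\R$ be a test functor, and $J(R)$ a functorial $\R(R)$-module with $J(\one)=0$. The lifts of an $\EE_1$-section from $\R$ to $\R\oplus J$ are classified by
$$H^3\RHom_\E(\one,J(\O(K)^{\ot\bullet})).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{schlessinger}(1), $T_x$ preserves finite products and takes short exact sequences to fiber sequences. Let $Q^\bullet$ be the cosimplicial object attached to an injective resolution of $\one$ in $\E$. Then $T_x(J)={\rm Tot}\,T_x(J\ot Q^\bullet)$; convergence is automatic since the spaces are $2$-truncated. Filter $J$ by the submodules $\m^iJ$ and apply Proposition \ref{schlessinger}(2). This shows that $T_x(J\ot Q^a)$ is the pointed Eilenberg--MacLane space with $\pi_2=\Hom(\one,J\ot Q^a)$. Such spaces form an ordinary category, equivalent to that of abelian groups, so the identification is coherently natural. Now totalize.

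(2) The fibers over the given section form a lax monoidal functor to pointed spaces. For the coefficients $J\ot Q^a$, its monoidal structure is determined on $\pi_2$, where it is the sum of the two pullbacks. So (1) identifies this functor with $Y=\Omega^\infty(\RHom(\one,J(-))[2])$, with its additive structure. Now $Y$ factors through $\Art$. By left Kan extension along $\Art_K\to\Art$, its sections are the $\EE_1$-maps $K\to Y$. These are the pointed maps $BK\to BY$, which gives the claim.
\end{proof}

\begin{proposition}\label{obstruction}
Let $\R'\to\R$ be a surjection of braided test functors. Assume that its kernel is killed by the maximal ideal, and is identified with $\gr^j(-)\ot\vv$ for a finite dimensional vector space $\vv$. Then there is a fiber sequence
$$\Sec(\R')\longrightarrow\Sec(\R)\longrightarrow\Omega^\infty\big(\RHom_\E(\one,D_j)[5]\ot\vv\big).$$
It is natural for maps of such surjections which act on the kernels through a linear map $\vv\to\vv'$.

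In particular, the obstruction to lifting a section lies in $h^5_j\ot\vv$. If it vanishes, the lifts form a torsor under a group with $\pi_i=h^{4-i}_j\ot\vv$.
\end{proposition}

\begin{proof}
We first make a functorial construction for one surjection $R'\to R$ whose kernel $I$ is killed by $\m_{R'}$. Fix an embedding of $\one$ in an injective object $Q$ of $\E$. Put $R''=(R'\oplus I\ot Q)/I$, where $I$ is embedded antidiagonally and the maximal ideal kills $I\ot Q$. Then $R''\to R$ has injective kernel $I\ot Q$. Let $R''_\bullet$ be its \v Cech nerve. By Proposition \ref{schlessinger}, $\X(R''_\bullet)$ is the \v Cech nerve of a map which is surjective on $\pi_0$. Hence $|\X(R''_\bullet)|=\X(R)$.

The diagonal copy of $\m_{R'}$ is an ideal in $R''_a$. The quotient is the square zero algebra $\one\oplus J_a$, where $J_a=(I\ot Q)^{a+1}/I$, and its $K$-point is trivial. Write $T(J)=\X(\one\oplus J)$.

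The surjections $R''_a\to\one\oplus J_a$ all have the same kernel. So by Proposition \ref{schlessinger}(1), the simplicial map $\X(R''_\bullet)\to T(J_\bullet)$ is cartesian, with fiber $\X(R')$ over the base point. By \cite[Theorem 6.1.3.9]{HTT}, realization gives a fiber sequence
\begin{equation}\label{fibseq}
\X(R')\longrightarrow\X(R)\longrightarrow|T(J_\bullet)|.
\end{equation}
The normalized complex of $J_\bullet$ is $I\ot Q\to(I\ot Q)/I$, in homological degrees $1$ and $0$. By Lemma \ref{tangent}(1) and the injectivity of $I\ot Q$,
$$|T(J_\bullet)|=\Omega^\infty(\RHom(\one,I)[3]).$$

Now apply this construction to $\R'\to\R$. All the test functors that occur are braided. Indeed, they are generated by the image of $\R'$ and by copies of $I\ot Q$. On these copies $f$ and $g\cdot f$ induce the same map by \eqref{grtrivial}, and translation by $g$ is trivial because the maximal ideal kills them. So \eqref{fibseq} is a fiber sequence of lax $\EE_2$-monoidal functors.

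The functor $T$ preserves products and is defined on an additive category. So its only lax $\EE_2$-monoidal structure with respect to $\oplus$ is the additive one. Hence the third term of \eqref{fibseq} is $Y\circ\gr$, where $Y$ sends a graded algebra $S$ to $\Omega^\infty(\RHom(\one,S_j)[3]\ot\vv)$, with its additive structure. By left Kan extension along $\gr$, the sections of $Y\circ\gr$ are the $\EE_2$-maps $\gr K\to Y$, that is, the pointed maps $B^2\gr K\to B^2Y$. Since $B^2\gr K$ is objectwise simply connected, these form the space $\Omega^\infty(\RHom(\one,D_j)[5]\ot\vv)$.
\end{proof}

\subsection{The cohomology of $K$}\label{cohomology}
From now on $(\E,\F)$ is as in Proposition \ref{step}. By (V2), $K$ and the cohomology groups below are the same in the two cases. So in this subsection we take $\E=\Ver_{p^n}$.

For $V\in\E$, let $H^b(K,V)\in\E$ be the cohomology of the cobar complex $V\ot\O(K)^{\ot\bullet}$. Put $W:=\Phi(\g)$, and
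$$(U,d):=(\one,4)\ \text{ if }n=1,\qquad (U,d):=(\Phi(\g^{(1)}),2)\ \text{ if }n\ge2.$$
The objects $W$ and $U$ are simple and self-dual.

\begin{lemma}\label{structure}
\begin{enumerate}
\item $K$ is infinitesimal, $\gr^1\O(K)=W$, and the cobracket $\delta:W\to\Lambda^2W$ is an isomorphism.
\item In degrees at most $4$, $H^\bullet(\gr K,\one)$ is the free graded commutative algebra on $W$, in degree $1$ and weight $1$, and $U$, in degree $d$ and weight $p$.
\item If $n=1$, then $H^b(K,\one)=0$ for $b>0$. If $n\ge2$, then $H^b(K,\one)$ for $b=1,2,3,4$ is $0$, $U$, $0$, $\Phi(T(4)^{(1)})$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=1$. Then $K=\pi(\Ver_p^+)$. By \cite[Section 2.4]{GO}, $\O(K)\cong S(W)$ as augmented algebras, with top degree $p-3$. As a coalgebra, $\O(K)=\bigoplus L^*\ot L$, summed over the simple objects of $\Ver_p^+$. So $\one$ is a direct summand of the regular comodule, which gives (3).

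The algebra dual to the coalgebra $\gr\O(K)$ is again $S(W)$. By \cite[Proposition 5.1]{E}, its Koszul complex $S(W)\ot\Lambda(W)$ is exact except for $\one$ in weight $0$ and $S^{p-3}W\ot\Lambda^3W=\one$ in weight $p$. This gives (2). Finally, $\delta\ne0$ by (2) and the vanishing of $H^1(K,\one)$. Since $\Lambda^2W\cong W$ is simple, $\delta$ is an isomorphism.

Let $n\ge2$. We claim that $\O(K)=\Phi(\O(G_1))$, where $G$ acts on $G_1$ by conjugation. The weights of $\O(G_1)$ are at most $2p-2$. So by \ref{verlinde}, $\Phi(\O(G_1))$ is a commutative Hopf algebra in $\E$, and $\Phi$ preserves the powers of the augmentation ideal.

This Hopf algebra coacts naturally and monoidally on the images of tilting modules, hence by (V1) on all of $\E$. The resulting map $\O(\pi(\E))\to\Phi(\O(G_1))$ is onto, because the matrix coefficients of $\g$ span the cotangent space of $G_1$. The coaction is trivial on $\F$ by (V3), so the map factors through $\O(K)$. The character of $\O(G_1)$ and (V2) give
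$$\FPdim\Phi(\O(G_1))=p\,\frac{\sin^2p\theta}{\sin^2\theta}=\frac{\FPdim(\E)}{\FPdim(\F)}.$$
By \eqref{order} the claim follows, and so does (1).

The cobar complex of $\gr G_1\cong\alpha_p^3$ has cohomology $\Lambda^a\g\ot(S^c\g)^{(1)}$ in degree $a+2c$ and weight $a+pc$ \cite[I.4.27]{J}. For $c\le4$ the module $S^c\g$ is tilting, so $\Phi((S^c\g)^{(1)})$ is in degree $0$. The Koszul sequences
$$0\to S^{c-3}\g\to S^{c-2}\g\ot\Lambda^2\g\to S^{c-1}\g\ot\g\to S^c\g\to0$$
show by induction that $\Phi((S^c\g)^{(1)})$ lies in degrees $\ge3-c$ for $c\ge3$. Apply $\Phi$ to the normalized cobar complex, which is bounded in each weight. The terms with $c\ge3$ contribute only in degrees $\ge c+3\ge6$. This proves (2).

It also shows that, for both $K$ and $G_1$, cohomology in degrees at most $4$ can be computed modulo the $3p$-th power of the augmentation ideal. For $G_1$ this quotient of the normalized complex is bounded. Its cohomology modules involve only $c\le2$, so their highest weights are at most $4p+2<p^2$. Hence $H^b(K,\one)=\Phi(H^b(G_1,k))$ for $b\le4$. By \cite{FP}, $H^\bullet(G_1,k)$ is the Frobenius twist of the coordinate ring of the nilpotent cone, with generators in degree $2$. This gives (3).
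\end{proof}

\begin{lemma}\label{ext}
We have $\Ext^i_\E(\one,\one)=0$ for $1\le i\le4$. If $n\ge2$, then $\Ext^i_\E(\one,U)=0$ for $i\le1$, and the natural map
$$\Ext^2_\E(\one,U)\longrightarrow\Hom(\one,H^2(K,\one)\ot U)=k$$
is an isomorphism.
\end{lemma}

\begin{proof}
For $n=1$ the category is semisimple. Let $n\ge2$, and let ${\rm St}=\Phi(T(p-1))\ne0$. The Steinberg block of $G_1$ makes ${\rm St}^*\ot{\rm St}$ a direct summand of the regular comodule $\O(K)$, with $K$ acting on the second factor only. Hence $H^b(K,{\rm St}\ot V)=0$ for all $b>0$ and $V\in\E$. Every injective object is a summand of some ${\rm St}\ot V$.

So the $H^b(K,-)$ are the derived functors of $V\mapsto V^K$. This functor is right adjoint to the inclusion $\F\subset\E$ (see \ref{coends}). For $V\in\F$ we get a spectral sequence
$$\Ext^a_\F(\one,H^b(K,\one)\ot V)\Longrightarrow\Ext^{a+b}_\E(\one,V).$$
By (V3) and \eqref{casimir} for $\F$, the functor $\RHom_\F(\one,-)$ kills $U$ and $\Phi(T(4)^{(1)})$. Now use Lemma \ref{structure}(3). For $V=\one$ we get $\Ext^i_\E(\one,\one)=\Ext^i_\F(\one,\one)$ for $i\le4$, and the first claim follows by induction on $n$. For $V=U$ we get the second.
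\end{proof}

\begin{proposition}\label{groups}
We have $h^4_2=k$ and $\dim h^5_p\le1$. All other $h^i_j$ with $i\le5$ vanish.
\end{proposition}

\begin{proof}
Take cohomology in one cosimplicial direction first. This gives a spectral sequence, preserving weights, from the cobar complex of the coalgebra $H^\bullet(\gr K,\one)$ to $\bigoplus_jH^\bullet(D_j)$. In total degrees at most $5$, its second page depends only on the part described in Lemma \ref{structure}(2). There $W$ and $U$ are primitive for reasons of weight, and only powers of exponent less than $p$ occur. By Koszul duality, the second page in this range is the free graded commutative algebra on $W[-2]$ and $U[-d-1]$. Its terms of positive weight are
$$
\begin{array}{c|cccc}
&W&S^2W&U&W\ot U\ \ (n\ge2)\\ \hline
\text{degree}&2&4&d+1&5\\
\text{weight}&1&2&p&p+1
\end{array}
$$
The weights are distinct. So the terms of degree at most $4$ survive, and those of degree $5$ are replaced by subobjects.

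Now apply $\RHom(\one,-)$. By \ref{verlinde}, $W$ and $W\ot U$ contribute nothing, and $S^2W$ contributes $\Ext^{i-4}(\one,\one)$ to $h^i_2$. The group $h^i_p$, $i\le5$, embeds in $\Ext^{i-d-1}(\one,U)$. Lemma \ref{ext} finishes the proof.
\end{proof}

The next proposition is what links the choice in $h^4_2$ to the obstruction in $h^5_p$. Let $C=\O(K)^{\ot\bullet}$ be the cobar complex, and let $F^j\subset C$ be given by the $j$-th powers of the augmentation ideals. Write $\HH^i(-)=H^i\RHom_\E(\one,-)$.

\begin{proposition}\label{key}
We have $\HH^3(F^2/F^{p+1})=0$.
\end{proposition}

\begin{proof}
Since $F^1/F^2\cong W[-1]$, by \eqref{casimir} we may replace $F^2$ by $F^1$. So it suffices to prove that $\HH^3(F^1)=0$ and that $\HH^4(F^{p+1})\to\HH^4(C)$ is injective. For $n=1$ we have $\HH^3(F^1)=\HH^4(F^{p+1})=0$ by Lemma \ref{structure}.

Let $n\ge2$. By Lemmas \ref{structure}(3) and \ref{ext}, $\HH^3(F^1)=\Ext^1(\one,U)=0$. In weights greater than $p$ and degrees at most $4$, the cohomology of $\gr K$ consists of $W\ot U$, $\Lambda^2W\ot U$ and $S^2U$. The functor $\RHom(\one,-)$ kills the first two. Hence
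$$\dim\HH^4(F^{p+1})\le\dim\Hom(\one,S^2U)=1.$$
It remains to find a nonzero class in $\HH^4(C)$ which comes from $F^{p+1}$.

Let $\mathscr R$ be the category of all $\O(K)$-comodules in $\E$. For a trivial comodule $V$, the cofree resolution gives $\Ext^\bullet_{\mathscr R}(\one,V)=\HH^\bullet(C\ot V)$, compatibly with cup products. There are two symmetric tensor functors $\E\to\mathscr R$, given by the trivial and by the natural action of $K$. They agree on $\F$, and both are sections of the forgetful functor. Let $x$ span $\Ext^2_\E(\one,U)$, and let $x_1,x_2\in\HH^2(C\ot U)$ be its images under these two functors, in this order.

The class $z:=x_2-x_1$ is killed by the forgetful functor, so it comes from $F^1\ot U$. By Lemma \ref{structure}(1),(2), $F^1/F^p$ has no cohomology in degrees at most $2$. So $z$ comes from $F^p\ot U$. Write $(-,-)$ for the cup product followed by the symmetric form $U\ot U\to\one$. Then $(z,z)$ comes from $F^{2p}\subset F^{p+1}$. Since $(x,x)\in\Ext^4_\E(\one,\one)=0$, we have
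$$(z,z)=-2(x_1,x_2).$$

Finally, consider the multiplicative spectral sequences
$$E_2^{a,b}=\Ext^a_\E(\one,H^b(K,\one)\ot V)\Longrightarrow\HH^{a+b}(C\ot V).$$
For $V=U$, the class $x_1$ is represented by $x\in E_2^{2,0}$. By Lemma \ref{ext}, $x_2$ is represented by a nonzero element of $E_2^{0,2}=\Hom(\one,U\ot U)$. So for $V=\one$, the class $(x_1,x_2)$ is represented by a nonzero multiple of $x\in E_2^{2,2}=\Ext^2_\E(\one,U)$. The only differential that could hit it starts at $E_2^{0,3}=0$. Thus $(z,z)\ne0$.
\end{proof}

\subsection{The proof of Proposition \ref{step}}
By Proposition \ref{sections}, it suffices to show that $\Sec(\Id)$ is contractible. The test functors below are subquotients of $R[t]$ defined by powers of $\m$, so they are braided.

\medskip\noindent{\em Step 1: one parameter and one obstruction.}
Put $\R_j(R)=R/\m^{j+1}$. Then $\Sec(\R_0)$ is a point, and $\Sec(\Id)=\lim_j\Sec(\R_j)$. By Propositions \ref{obstruction} and \ref{groups}, the map $\Sec(\R_j)\to\Sec(\R_{j-1})$ is an equivalence unless $j=2$ or $j=p$. Moreover, $\Sec(\R_{p-1})=\Sec(\R_2)$ is a discrete torsor under $h^4_2$.

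Choose a point $s_0$ of this torsor and a basis vector $q\in h^4_2$, and put $s_\lambda=s_0+\lambda q$. Then $\Sec(\Id)$ is equivalent to the set of $\lambda\in k$ for which the obstruction $f(\lambda)\in h^5_p$ to lifting $s_\lambda$ to $\R_p$ vanishes.

\medskip\noindent{\em Step 2: $f$ is a polynomial of degree less than $p$.}
Let $\widetilde\R_j(R)$ be the image of $\bigoplus_{i\ge0}\m^{2i}t^i$ in $(R/\m^{j+1})[t]$. The kernel of $\widetilde\R_j\to\widetilde\R_{j-1}$ is $\gr^j\ot k[t]_{\le j/2}$, and it is killed by the maximal ideal. As in Step 1, $\Sec(\widetilde\R_{p-1})$ is a torsor under $h^4_2\ot k[t]_{\le1}$. Put $s_t=s_0+tq$. The obstruction to lifting $s_t$ to $\widetilde\R_p$ lies in $h^5_p\ot k[t]_{\le p/2}$. By naturality under $t\mapsto\lambda$, its value at $\lambda$ is $f(\lambda)$.

\medskip\noindent{\em Step 3: the derivative of $f$ has no zeros.}
Suppose that $f'(\lambda)=0$. Let $\eps^2=0$, and put
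$$\R^\flat(R)=R/\m^p\oplus\eps\,\m^2/\m^{p+1},\qquad \R^\natural(R)=R/\m^p\oplus\eps\,\m^2/\m^p.$$
The substitution $t\mapsto\lambda+\eps$ maps the surjection $\widetilde\R_p\to\widetilde\R_{p-1}$ to $\R^\flat\to\R^\natural$. On the kernels it takes the derivative at $\lambda$. So the image of $s_t$ in $\Sec(\R^\natural)$ has obstruction $f'(\lambda)=0$, and it lifts to some $s\in\Sec(\R^\flat)$.

Let $s'\in\Sec(\R^\flat)$ be the constant lift of $s_\lambda\in\Sec(\R_{p-1})$. Both $s$ and $s'$ lift $s_\lambda$. By construction, their images over $R/\m^3\oplus\eps\,\m^2/\m^3$ differ by $\eps q\ne0$. We will show that these images are equivalent.

By Lemma \ref{tangent}(2) and Proposition \ref{key}, $s$ and $s'$ are equivalent as $\EE_1$-sections lifting $s_\lambda$. So we may regard them as two braidings on one pseudomonoid, which agree modulo $\eps$. A braiding is an invertible $2$-morphism over $K\times K$. Hence the two braidings differ by a scalar $1+\eps b$, where $b\in\Hom(\one,\m^2/\m^{p+1})$ and $\m$ is the augmentation ideal of $\O(K\times K)$. By \eqref{crossed}, the two hexagon axioms give
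$$b(u,vw)=b(u,v)+b(u,w),\qquad b(uv,w)=b(u,vwv^{-1})+b(v,w)$$
on $K^3$, modulo terms of order $p+1$.

It follows that $b(u,1)=b(1,w)=0$, so the quadratic term of $b$ is a morphism $b_2:\one\to W\ot W$. It also follows that $b(u,vw)=b(u,wv)$. The cubic term of this identity is $(\Id\ot\delta)b_2=0$. Since $\delta$ is injective, $b_2=0$. So $s$ and $s'$ agree over $R/\m^3\oplus\eps\,\m^2/\m^3$, a contradiction.

\medskip
By Step 3, $h^5_p\ne0$, so $h^5_p=k$. The polynomial $f'$ has no zeros, so it is a nonzero constant. Since $\deg f<p$, we get $\deg f=1$, and $f$ has exactly one zero. This proves Proposition \ref{step}, and with it Theorem \ref{main}. \qed

\section{The proof of Corollary \ref{corwitt}}\label{witt}

Let $\E$ be a finite symmetric tensor category. Let $\C$ be a finite tensor category with a braided functor $\E\to\Z(\C)$ such that $\E\to\C$ is an embedding. Write $\Z(\C,\E)$ for the centralizer of $\E$ in $\Z(\C)$. The group $\Witt(\E)$ (see \cite[Section 4.2]{D2}) consists of the finite braided tensor categories with M\"uger center $\E$, under $\bt_\E$. Here $\B_1$ and $\B_2$ are identified if, for some $\C_1$ and $\C_2$, there is an equivalence over $\E$
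$$\B_1\bt_\E\Z(\C_1,\E)\cong\B_2\bt_\E\Z(\C_2,\E).$$
The inverse of $\B$ is $\B^\rev$.

Let $(\E,\Sc)$ be $(\Ver^+_{p^n},\Vect)$ or $(\Ver_{p^n},\sVec)$. Base change is the homomorphism $\D\mapsto\D\bt_\Sc\E$.

We first prove surjectivity. Let $\Z_2(\B)=\E$, and let $\M$ be the minimal extension of $\B$ over $\Sc$. The image of $\M\bt_\Sc\B^\rev$ in $\Z(\M)$ has centralizer $\E\subset\M^\rev$, so it is $\Z(\M,\E)$. By \eqref{dim} and \eqref{mindim}, the two categories have the same dimension. Hence
$$(\M\bt_\Sc\E)\bt_\E\B^\rev\cong\M\bt_\Sc\B^\rev\cong\Z(\M,\E).$$
So $\B$ is Witt equivalent to the base change of $\M$.

For injectivity, suppose that $\D_1\bt_\Sc\Z(\C_1,\E)\cong\D_2\bt_\Sc\Z(\C_2,\E)$, where $\Z_2(\D_i)=\Sc$. By \eqref{mindim}, $\D_i\bt_\Sc\Z(\C_i,\Sc)$ is a minimal extension of $\D_i\bt_\Sc\Z(\C_i,\E)$ over $\Sc$. The uniqueness in Theorem \ref{main} gives
$$\D_1\bt_\Sc\Z(\C_1,\Sc)\cong\D_2\bt_\Sc\Z(\C_2,\Sc).$$
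So $\D_1$ and $\D_2$ have the same class in $\Witt(\Sc)$. \qed

\section{The proof of Corollary \ref{cormod}}\label{mod}

Let $A$ be the image of $\one$ under the right adjoint of $\Z_2(\B)\to\E$. It is an exact commutative algebra in $\Z_2(\B)$ whose category of modules is $\E$. It remains exact in $\B$, so the de-equivariantization $\Mod_\B(A)$ is a finite braided tensor category.

A module $N$ centralizes the free module $X\ot A$ exactly when $N$ centralizes $X$ in $\B$. Every module is a quotient of a free one, so $\Z_2(\Mod_\B(A))=\E$. By (V4), $\E$ is $\Ver_{p^m}$ or $\Ver^+_{p^m}$ for some $m\ge0$. If $m=0$ there is nothing to prove, and otherwise Theorem \ref{main} applies. \qed

\section{Examples}\label{examples}

We keep the assumption $p\ge5$.

\begin{example}
Let $\E=\Ver_p^+$, and let $\B$ be the category of modules in $\E$ over the Hopf algebra $S(W)$. Let $\tau:\one\to W\ot W$ be the invariant symmetric tensor. Since $S^iW=0$ for $i\ge p-2$, the exponential $\exp(\tau)$ is defined, and it is an $R$-matrix. The double braiding is $\exp(2\tau)$. Its linear term shows that a module centralizes the regular module only if $W$ acts on it by zero. So $\Z_2(\B)=\E$, and $\FPdim(\B)=\FPdim(\E)^2$.

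Theorem \ref{main} therefore produces a non-degenerate category $\M$ with the same simple objects as $\Ver_p^+$, and with
$$\FPdim(\M)=\Big(\frac{p}{4\sin^2(\pi/p)}\Big)^3.$$
For $p=5$ it has two simple objects, and its dimension has norm $125$ in $\mathbb Q(\sqrt5)$. It is not a Drinfeld center. Indeed, if $\M=\Z(\C)$, then $\FPdim(\C)$ is the dimension of an object of $\M$, so $\FPdim(\M)$ would be a square in $\mathbb Q(\sqrt5)$.
\end{example}

\begin{example}
The mixed Verlinde categories of \cite{D1} are finite braided tensor categories built from quantum $SL_2$ in characteristic $p$. Each one whose M\"uger center is $\Ver^+_{p^n}$ has a unique minimal extension. By Corollary \ref{corwitt}, the Witt relations among those with a given center are exactly the relations among their minimal extensions in $\Witt(\Vect)$.
\end{example}

\begin{example}
Take $\B=\Ver^+_{p^n}$. Here existence is clear, and Theorem \ref{main} says that $\Z(\Ver^+_{p^n})$ is the only minimal extension. For $n=1$ this answers the question in \cite[Section 3.3]{GO}. By contrast, $\Rep(\alpha_p)$ also has an infinitesimal fundamental group, but it has infinitely many minimal extensions \cite{G}.
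\end{example}

\end{document}
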